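\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\newtheorem{df}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\F{\mathbb F}
\def\CP{\mathbb{CP}}
\def\A{\mathcal A}
\def\E{\mathcal E}
\def\O{\mathcal O}

\begin{document}
\title[Isotopic branch curves]{Isotopic cuspidal branch curves with non-diffeomorphic complements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $q$ we construct $q$ irreducible algebraic curves in $\CP^2$, with ordinary nodes and cusps as their only singularities, which are topologically isotopic and have pairwise non-diffeomorphic complements. They are the branch curves of topologically equivalent generic coverings of the plane by simply connected surfaces of general type with different plurigenera.
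\end{abstract}
\maketitle

\setcounter{section}{-1}
\section{Introduction}

Let $f:X\to\CP^2$ be a finite morphism of a smooth projective surface. It is a {\it generic covering} if each of its critical points is a fold $(x,y)\mapsto(x,y^2)$ or a Whitney cusp $(x,y)\mapsto(x,y^3+xy)$, and the ramification curve is mapped birationally onto an irreducible curve $B$ with only ordinary nodes and cusps. By the theorem of Kulikov and Nemirovski (\cite{Ku1}, \cite{Ne}), a generic covering of degree at least 12 is determined by $B$. The braid monodromy factorization type of $B$ determines its smooth isotopy class and the smooth manifold $X$ (Kulikov and Teicher \cite{KT}). On the other hand, the invariants used since Zariski \cite{Za} to distinguish plane curves, such as the group $\pi_1(\CP^2\setminus B)$, depend only on the homeomorphism type of the pair $(\CP^2,B)$. It is natural to ask how much is lost in passing from the smooth type to the topological one.

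In \cite{Ku2}, Kulikov used a doubling formula for the full twist to construct two cuspidal Hurwitz curves which have different groups but define the same symplectic 4-manifold. We show that the opposite phenomenon occurs, and that it occurs for algebraic curves. We prove (Theorem \ref{main}) that {\it for every $q$ there are generic coverings $f_i:X_i\to\CP^2$, $i=1,\dots,q$, whose branch curves $B_i$ are topologically isotopic, while the open manifolds $\CP^2\setminus B_i$ are pairwise non-diffeomorphic}. The maps $f_i$ are topologically equivalent, but the surfaces $X_i$ have different plurigenera. Thus no topological invariant of a branch curve can recover the smooth structure of its complement or of the covering surface.

Kharlamov and Kulikov \cite{KK} found cuspidal curves with different factorization types for which the pairs $(\CP^2,B)$ are diffeomorphic; these curves are complex conjugate and not isotopic. Ren and Shustin \cite{RS} asked for irreducible curves with homeomorphic embeddings which are not related by equisingular deformation and complex conjugation. Our curves have this property. Topologically isotopic but smoothly inequivalent closed surfaces are well known in differential topology (\cite{FKV}, \cite{FS}, \cite{KR}), but they are obtained by non-holomorphic operations. Hayden \cite{Ha} constructed such pairs of complex curves in the ball.

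The proof has three parts. In sections \ref{ball} and \ref{finite} we show that a stable equivalence of two surfaces in the ball becomes a true equivalence after adding enough Milnor fibres of $y^3+t^7$, and that for the group $\Z_3\rtimes\Z$ the number of stable classes is bounded. In sections \ref{triple}--\ref{base} we construct triple coverings of a ruled surface with equal numerical invariants and different numbers of exceptional curves. After a base change each branch curve consists of many copies of one piece, and the Milnor fibres in the other copies allow us to replace the copies one at a time. In section \ref{plane} the resulting curves are placed in a small ball of $\CP^2$ as parts of branch curves which coincide outside this ball.

Several ideas are borrowed. Kreck's stable classification was combined with a finiteness argument by Finashin, Kreck and Viro \cite{FKV}. Theorem \ref{absorb} is in the spirit of the cancellation theorems of Hambleton and Kreck \cite{HK}; for cyclic groups compare \cite{Su} and \cite{CP}. Sublattices of a Seifert form with trivial Alexander polynomial were used by Rudolph \cite{Ru}, and the degeneration in section \ref{plane} is the usual sweeping out of a cone \cite{Pi}. Our argument gives no bound for the degree of the curves.

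\section{Surfaces in the four-ball}\label{ball}

A {\it surface} in the 4-ball $D$ is a compact connected oriented properly embedded surface $F$ with non-empty boundary, smooth except at finitely many interior points, where it is diffeomorphic to the cusp $y^2=t^3$. Let $N(F)$ be a closed regular neighbourhood of $F$, made of balls around the cusps and a tube. Denote by $W(F)$ the closure of $D\setminus N(F)$, and put $G(F)=\pi_1(W(F))$. For a 4-manifold $W$, let $W_p$ be the connected sum of $W$ and $p$ copies of $S^2\times S^2$. The intersection form on $\pi_2(W)$ with values in $\Z[\pi_1(W)]$ is denoted by $\lambda$; it is linear in the first argument.

\begin{df}
Two surfaces $F,F'$ which coincide near $\partial D$ are equivalent if a homeomorphism of $D$ fixing $\partial D$ takes $F$ to $F'$. They are $p$-stably equivalent if there are orientation preserving homeomorphisms
$$(N(F),F)\to(N(F'),F'),\qquad W(F)_p\to W(F')_p$$
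which agree on their common domain and are the identity on $\partial D$. They are stably equivalent if this holds for some $p$.
\end{df}

Let $M\subset D$ be the Milnor fibre of $y^3+t^7$, that is, the fibre surface of the $(3,7)$ torus knot pushed into the ball. The group $G(M)$ is infinite cyclic, generated by a meridian $x$.

\begin{claim}\label{ab}
There are $a,b\in\pi_2(W(M))$ such that $\lambda(a,a)=\lambda(b,b)=0$ and $\lambda(a,b)=1-x$.
\end{claim}

\proof The universal covering of $W(M)$ is a chain of balls glued along copies of $M\times[0,1]$. A cycle on $M$ bounds in two adjacent balls and so defines an element of $\pi_2(W(M))$. The usual computation with linking numbers (see \cite{Ka}) gives, up to sign and the substitution $x\mapsto x^{-1}$,
$$\lambda(\gamma,\delta)=(1-x)V(\gamma,\delta)+(1-x^{-1})V(\delta,\gamma),$$
where $V$ is the Seifert form. By \cite{Sa}, the form $V$ on $H_1(M)=\Z^6\oplus\Z^6$ is, up to sign,
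$$V((\alpha,\beta),(\alpha',\beta'))=\langle\alpha,\alpha'\rangle+\langle\beta,\beta'\rangle-\langle\alpha,\beta'\rangle,$$
where $\langle\alpha,\beta\rangle=\sum\alpha_i\beta_i-\sum\alpha_i\beta_{i+1}$. Put
$$\gamma=((1,1,0,-1,-1,0),(0,-1,-2,-2,-1,0)),\quad \epsilon=((0,0,0,0,0,1),0).$$
Then $V(\gamma,\gamma)=2+2-4=0$, $V(\gamma,\epsilon)=V(\epsilon,\epsilon)=1$, and $V(\epsilon,\gamma)=0$. For $\delta=\epsilon-\gamma$ we get $V(\delta,\delta)=V(\delta,\gamma)=0$ and $V(\gamma,\delta)=1$. Take for $a$ a suitable unit multiple of $\gamma$, and put $b=\delta$. \qed

Let $Z$ be a compact connected oriented 4-manifold with solvable fundamental group. A {\it frame} is a sequence $e=(e_1,\dots,e_p)$ in $\pi_2(Z)$ with all $\lambda(e_i,e_j)=0$. Two frames $e,f$ are {\it dual} if $\lambda(e_i,f_j)=\delta_{ij}$. By the sphere embedding theorem (\cite[5.1B]{FQ}, \cite[Theorem B]{PRT}), a frame which has a dual is represented by disjoint locally flat spheres with trivial normal bundles and with geometrically dual immersed spheres. Surgery on any such system of spheres gives a manifold $Z_e$ with the same boundary and fundamental group as $Z$.

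\begin{lem}\label{dual}
If $e$ and $f$ are dual frames, then $Z_e$ and $Z_f$ are homeomorphic relative to the boundary.
\end{lem}

\proof Attach 3-handles to $Z\times[0,1]$ along $e$ at one end and along $f$ at the other. We obtain a cobordism from $Z_e$ to $Z_f$ with the same fundamental group as its ends. Relative to $Z_e$ it has $p$ handles of index 2 and $p$ of index 3, and the boundary operator is the identity matrix $(\lambda(f_i,e_j))$. So it is an $s$-cobordism, and it is a product by \cite[7.1A]{FQ}. \qed

\begin{thm}\label{absorb}
Let $F$ and $F'$ be $p$-stably equivalent, and let $G(F)$ be solvable and generated by $r$ meridians. Then the boundary connected sums of $F$ and of $F'$ with $rp$ copies of $M$, taken at the same boundary points, are equivalent.
\end{thm}

\proof Put $W=W(F)$ and $W'=W(F')$. The exteriors $\widehat W,\widehat W'$ of the sums are obtained from $W,W'$ by attaching copies of $W(M)$ along neighbourhoods of meridians in $\partial D$. This does not change the fundamental group. The homeomorphism $W_p\to W'_p$ extends by the identity, and we use it to identify $\widehat W_p$ and $\widehat W'_p$ with one manifold $Z$. Let $e,f$ and $e',f'$ be the two pairs of dual frames given by the two systems of summands $S^2\times S^2$. They lie in $W_p$.

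Since $W,W'\subset D$, their integral intersection forms vanish. Hence $(e,f)$ and $(e',f')$ are two hyperbolic bases of $H_2(W_p;\Z)$ modulo the radical. Every isometry of the intersection form of $\#^pS^2\times S^2$ is induced by a diffeomorphism fixing a ball \cite{Wa}. So we may assume that the two bases coincide modulo the radical. Then $\delta_{ij}-\lambda(f_i,e'_j)$ belongs to the augmentation ideal. If the meridians $x_1,\dots,x_r$ generate $G(F)$, we can write
$$\delta_{ij}-\lambda(f_i,e'_j)=\sum_{s=1}^r\gamma_{ijs}(1-x_s),\qquad \gamma_{ijs}\in\Z[G(F)].$$

Number the copies of $M$ by the pairs $(j,s)$, $j\le p$, $s\le r$. All meridians are conjugate. So, joining the copies to the base point by suitable paths, we get from Claim \ref{ab} classes $a_{js},b_{js}$ with $\lambda(a_{js},b_{js})=1-x_s$. Each of them has square zero, classes from different copies are orthogonal, and all are orthogonal to the classes coming from $W_p$. Put
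$$u_i=f_i+\sum_{j,s}\gamma_{ijs}a_{js},\qquad v_j=e'_j+\sum_s b_{js}.$$
Then $u$ and $v$ are frames, and
$$\lambda(e_i,u_j)=\lambda(u_i,v_j)=\lambda(v_i,f'_j)=\delta_{ij}.$$
By Lemma \ref{dual}, the manifolds $\widehat W=Z_e$, $Z_u$, $Z_v$ and $Z_{f'}=\widehat W'$ are homeomorphic relative to the boundary. It remains to glue back the regular neighbourhoods. \qed

\section{Surfaces with group $\Z_3\rtimes\Z$}\label{finite}

Put
$$G=\{(\tau,l)\in\mathfrak S_3\times\Z\mid \operatorname{sgn}\tau=(-1)^l\},\qquad x=((12),1).$$
The group $G\simeq\Z_3\rtimes\Z$ is generated by two conjugates of $x$, and the centralizer of $x$ is $\langle x\rangle$. A {\it $G$-surface} is a surface $F\subset D$ with an isomorphism $G(F)\to G$ which takes the meridians to conjugates of $x$ and maps the local group of each cusp onto $G$. Its {\it data} are the link $\partial F$, the conjugacy class of the homomorphism $\pi_1(\partial D\setminus\partial F)\to G$, the genus, and the number of cusps.

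\begin{prop}\label{bounded}
There is an absolute constant $c_0$ such that the $G$-surfaces with given data and ten boundary components form at most $c_0$ stable equivalence classes.
\end{prop}

\proof The manifold $\partial W(F)$ is glued along tori from the exterior of $\partial F$, one trefoil exterior for each cusp, and a circle bundle over a surface $F_0$. The linking number with $F$ trivializes this bundle, so we write it as $F_0\times S^1$. On the boundary tori this trivialization depends only on the data.

The spin structure of $D$ induces one on $F_0=F_0\times\{1\}$, whose restriction to $\partial F_0$ depends only on the data. Cut from $F_0$ a subsurface of the same genus with connected boundary, and divide our surfaces into two families according to the Arf invariant of this subsurface. If $F,F'$ are in one family, there is a diffeomorphism $F_0\to F'_0$, standard on the boundary, which respects the spin structures. It gives a diffeomorphism $\psi:\partial W(F)\to\partial W(F')$ which is the identity on $\partial D$ and respects the spin structure of every piece.

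The map $\psi$ also lifts to an isomorphism of the principal $G$-coverings over every piece. For the link exterior this is part of the data. For a trefoil exterior it holds because all ordered pairs of distinct transpositions are conjugate in $\mathfrak S_3$. In $\pi_1(F_0\times S^1)$ the meridian is central, so up to conjugation the homomorphism to $G$ takes values in $\langle x\rangle$ and is given by the linking number. Over a gluing torus the two lifts differ by an element of the centralizer of $x$, that is, by a power of the holonomy along the meridians. We remove this difference by composing $\psi$ with a twist in the meridian direction, supported in a collar of the torus. Now $\psi$ respects the maps to $BG$. It still respects the spin structure of every piece, and it extends to a homeomorphism $(N(F),F)\to(N(F'),F')$.

The dual graph of the decomposition of $\partial W(F)$ has first Betti number 9. So there are $2^9$ spin structures with given restrictions to the pieces. Thus our surfaces form at most $2^{10}$ families, in each of which the boundaries $\partial W(F)$ are identified as spin manifolds over $BG$.

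Fix $F$ in such a family. To any member $F'$ assign the class of $W(F)\cup-W(F')$ in $\Omega_4^{Spin}(BG)$. Its signature is zero. Since $H_4(G;\Q)=0$, it lies in the torsion subgroup $A$ of this finitely generated group. If $F'$ and $F''$ have the same class, then $W(F')\cup-W(F'')$ is null-bordant. Now apply Kreck's theorem \cite[Theorem 2]{Kr}: if two compact spin 4-manifolds $W',W''$ with fundamental group $G$ have equal Euler characteristics, and their union along a diffeomorphism of the boundaries is zero in $\Omega_4^{Spin}(BG)$, then this diffeomorphism extends to $W'_p\to W''_p$ for some $p$. So we can take $c_0=2^{10}|A|$. \qed

\section{Triple coverings of ruled surfaces}\label{triple}

Let $\F_m$ be the Hirzebruch surface, $S_\infty$ its negative section, $R_\infty$ a fibre, and $\sigma=S_\infty+mR_\infty$. The complement of $S_\infty\cup R_\infty$ is $\C^2$ with coordinates $(t,y)$. The ruling is given by $t$, and $\eta=y/t^m$ is a coordinate on $R_\infty$.

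Fix once and for all a general polynomial $P(\eta,\zeta)$ of degree 3. The function $\eta$ on the smooth quartic
\begin{equation}\label{C}
C:\quad \eta\zeta(\eta^2-\zeta^2)+P(\eta,\zeta)=0
\end{equation}
is a triple covering $C\to\CP^1$ with ten distinct simple branch points $c_1,\dots,c_{10}\in\C$.

\begin{df}
A standard covering is a finite morphism $\pi:X\to\F_m$ of degree 3 of a smooth surface, with only folds and Whitney cusps, which is unramified over $S_\infty$ and restricts over $R_\infty$ to $C\to\CP^1$. We denote by $B_X\subset\C^2$ the affine part of its branch curve and put $X^*=\pi^{-1}(\C^2\setminus B_X)$.
\end{df}

Fix a small $\varepsilon>0$. For $r$ large, the part of $B_X$ over $|t|\ge r$ consists of ten graphs $y=y_\nu(t)$ with $|y_\nu(t)-c_\nu t^m|<\varepsilon|t|^m$. A {\it straightening} of $B_X$ is obtained by replacing the $y_\nu$ by smooth functions which satisfy the same inequalities, coincide with $y_\nu$ near $|t|=r$, and equal $c_\nu t^m$ for large $|t|$. By convexity it is unique up to an isotopy with compact support. Two standard coverings of $\F_m$ have {\it equivalent branch curves} if the straightenings are related by a homeomorphism of $\C^2$ with compact support.

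Let $k\ge1$ and $n\ge3k$ be integers. Put
$$h=t^k-1,\qquad g=t^{n-3k},\qquad \theta=gh^2,\qquad w=yu+hv.$$
We consider the cubic forms in $u,v$, with coefficients in $\C[t,y]$,
\begin{equation}\label{Phi}
\Phi=\Phi_0+\sum_{\nu=1}^{10}g_\nu(t)M_\nu,\qquad g_\nu\in\C[t],
\end{equation}
where
$$\Phi_0=y^4w^3+3\theta y^2w^2v+(3\theta^2-1)wv^2+g(\theta^2-1)u^2v$$
and $M_1,\dots,M_{10}$ are
$$w^3,\ yw^3,\ y^2w^3,\ y^3w^3,\ w^2v,\ yw^2v,\ uw^2,\ uwv,\ u^2w,\ u^3.$$
Where $\theta\ne0$, we also use the variables
$$U=(\theta/h)u-yw,\qquad V=w/\theta,\qquad U\wedge V=u\wedge v.$$

\begin{claim}\label{quartic}
Fix $t$ with $\theta(t)\ne0$ and put $(U,V)=(z,1)$. Then $M_1,\dots,M_{10}$ form a basis of the polynomials of degree at most 3 in $(y,z)$, and $\Phi_0$ has degree 4 with leading form $Q=yz((y+z/\theta)^2-z^2)$.
\end{claim}

\proof Put $z'=z+\theta y$. We have $w=\theta$, $u=hz'/\theta$ and $v=(\theta-yu)/h$. In the linear coordinates $(y,u)$ the leading terms of the $M_\nu$ are non-zero multiples of the ten monomials of degree at most 3. The leading form of $\Phi_0$ is
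$$y\bigl((\theta y-z')^3+z'^2(z'-\theta y)/\theta^2\bigr)=Q.\qquad\qed$$

The cubic form $Q/y$ has three distinct roots, also for $t=\infty$. Let $\A=\A(k,n,m)$ be the set of forms (\ref{Phi}) such that, in the notation of Claim \ref{quartic},
\begin{equation}\label{inf}
\lim_{t\to\infty}t^{-4m}\Phi(t,t^m\eta,t^m\zeta)=\eta\zeta(\eta^2-\zeta^2)+P(\eta,\zeta).
\end{equation}

\begin{claim}\label{free}
If $m$ is large with respect to $n$, then $\A$ is a non-empty finite-dimensional affine space, and it is invariant under adding arbitrary polynomials of degree at most 7 to the $g_\nu$.
\end{claim}

\proof Condition (\ref{inf}) says that the coefficient of each monomial of degree $4-l$ in $(y,z)$, $l\ge1$, is $ct^{ml}+O(t^{ml-1})$, where $c$ is the corresponding coefficient of $P$. By Claim \ref{quartic}, these coefficients are obtained from $(g_\nu)$ by an invertible affine transformation over $\C(t)$ which does not depend on $m$. Solve the conditions without error terms in rational functions $g_\nu$ and take the polynomial parts. This step, and the addition of polynomials of degree at most 7, give errors whose degrees are bounded independently of $m$. \qed

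From now on $m$ is that large. Define a vector bundle $\E$ of rank 2 on $\F_m\setminus R_\infty$ by the frame $(u,v)$ for $y\ne\infty$ and the frame $(e_1,e_2)=(y^3w,yv)$ for $y\ne0$. We have $e_1\wedge e_2=y^5u\wedge v$ and
$$y^3V=e_1/\theta,\qquad y^2U=-\theta e_2+\bigl(\theta/(hy^2)-1\bigr)e_1.$$
So $\E=\O(2\sigma)U\oplus\O(3\sigma)V$ where $\theta\neq0$. We extend $\E$ over $R_\infty$ by this formula.

The section $w=y^{-3}e_1=\theta V$ has order 3 along $S_\infty$ and order $3m-(n-k)$ along $R_\infty$. Let $R$ be the class of a fibre. The resulting map $\O(3\sigma-(n-k)R)\to\E$ vanishes only at the $k$ simple points $y=h=0$. Therefore
\begin{equation}\label{chern}
\begin{aligned}
c_1(\E)&=5\sigma,\\
c_2(\E)&=(3\sigma-(n-k)R)(2\sigma+(n-k)R)+k=6m+n.
\end{aligned}
\end{equation}
These classes do not depend on $k$.

For $\Phi\in\A$, the quotient $\Phi/(u\wedge v)$ is a regular section of $S^3\E\otimes\det\E^{-1}$. Along $R_\infty$ this is condition (\ref{inf}). Along $S_\infty$, substitute $w=y^{-3}e_1$, $v=y^{-1}e_2$ and $u=y^{-4}e_1-hy^{-2}e_2$. Then every $M_\nu$ is $O(y^{-6})$, and
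$$y^5\Phi=(e_1+\theta e_2)^3-(e_1+\theta e_2)e_2^2+O(y^{-1}).$$
So $\Phi$ defines a surface $X_\Phi\subset\mathbb P(\E)$, and the projection $X_\Phi\to\F_m$ is unramified over $S_\infty$ and equals $C\to\CP^1$ over $R_\infty$. Let $\A^0\subset\A$ be the Zariski open set on which this projection is a standard covering. Since folds and Whitney cusps are stable, the coverings form a locally trivial family over the connected set $\A^0$.

\begin{lem}\label{standard}
The set $\A^0$ is not empty. For $\Phi\in\A^0$, the branch curve belongs to $|10\sigma|$ and has $3(6m+n)$ cusps, and $X_\Phi$ contains a $(-1)$-curve over each of the $k$ fibres $h=0$.
\end{lem}

\proof Where $h\ne0$, the forms $w^3,uw^2,u^2w,u^3$ span all binary cubics. Hence a general $\Phi$ is transversal there to the $GL_2$-orbits in the space of cubics. This means that $X_\Phi$ is smooth and finite over this region and has only folds and Whitney cusps.

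Over a root of $h$ we have $w=yu$ and
\begin{equation}\label{fibre}
\Phi=u\bigl(d(y)u^2+c(y)uv-yv^2\bigr).
\end{equation}
Here $d$ is an arbitrary monic polynomial of degree 7, and $c$ is an arbitrary polynomial of degree at most 3 with $c(0)=-g\ne0$. The discriminant is $y^2(c^2+4yd)$. In general the second factor has simple roots, and they give folds. For $y=0$ the cubic has one simple root and the double root $u=0$. At this double root we have, in the chart $v=1$, $\partial\Phi/\partial t=-h'\ne0$. So $X_\Phi$ is smooth there and has a fold. Thus $\A^0\neq\emptyset$.

The component $u=0$ of the fibre (\ref{fibre}) is a smooth rational curve. It meets the rest of the fibre only at $y=0$, transversally. So it is a $(-1)$-curve. Finally, the branch curve of a triple covering with only folds and Whitney cusps has class $2c_1(\E)$ and $3c_2(\E)$ cusps \cite[\S10]{Mi}, and we apply (\ref{chern}). \qed

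\begin{lem}\label{group}
Let $X=X_\Phi$, $\Phi\in\A^0$. The monodromy of the covering and the linking number define an isomorphism $\pi_1(\C^2\setminus B_X)\to G$. The curve $B_X$ is irreducible, and $X$ is simply connected.
\end{lem}

\proof The binary cubics with distinct roots form the orbit $GL_2/\mathfrak S_3$ in $S^3\C^2\otimes\det^{-1}$, and on it the discriminant is a multiple of $\det^2$. So the monodromy of the roots and the winding number of the discriminant identify the fundamental group of this orbit with $G$.

Fix $t_1$ with $\theta(t_1)\ne0$, and let $\mathcal V$ be the affine space of quartic polynomials $\psi(y,z)$ with leading form $Q(t_1)$. The discriminant $\Delta_\psi(y)$ with respect to $z$ has degree 10 and a fixed leading coefficient. Let $\mathcal V^0\subset\mathcal V$ be the set on which its roots are distinct, and let $\mathcal B$ be the image of $\pi_1(\mathcal V^0)$ in the braid group on ten strings. By the Zariski--van Kampen theorem,
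$$\pi_1\{(\psi,y)\mid\Delta_\psi(y)\ne0\}=\langle x_1,\dots,x_{10}\mid x_i=b(x_i),\ b\in\mathcal B\rangle.$$
The map $(\psi,y)\mapsto(y,\psi(y,\cdot))$ is an affine bundle over $\C\times\C^4$. So this group is $G$.

Let $\psi_s$, $s\in\C$, be a general line in $\mathcal V$. Finitely many loops in it generate $\pi_1(\mathcal V^0)$. By Claims \ref{quartic} and \ref{free}, adding linear functions of $(t-t_1)/\epsilon$ to the $g_\nu$, we obtain forms $\Phi_\epsilon\in\A$ such that $\Phi_\epsilon(t_1+\epsilon s)\to\psi_s$ locally uniformly in $s$ as $\epsilon\to0$. For small $\epsilon$, the braid monodromy group of any member of $\A^0$ close to $\Phi_\epsilon$ contains $\mathcal B$. Hence there is an epimorphism $G\to\pi_1(\C^2\setminus B_X)$ whose composition with the map to $\mathfrak S_3\times\Z$ is the inclusion. So it is an isomorphism, and then the same is true for all members of $\A^0$.

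The curve is irreducible since $H_1(G)=\Z$. The group $\pi_1(X^*)=\langle x\rangle$ is generated by a loop around the unramified part of $\pi^{-1}(B_X)$, so $\pi_1(X)=1$. \qed

\begin{lem}\label{milnor}
Let $X=X_\Phi$, $\Phi\in\A^0$. There is a ball in $\C^2$ which meets $B_X$ in a copy of $M$. Moreover, $b^+(X)>1$, and $X^*$ contains an embedded torus of square zero whose class in $H_2(X;\Q)$ is not fixed by the monodromy of $\pi_1(\A^0)$.
\end{lem}

\proof It suffices to consider one $\Phi$. By Claims \ref{quartic} and \ref{free}, there is $\Phi_1\in\A$ with
$$\Phi_1\equiv Q+z^2-y^3-(t-t_1)^7\mod(t-t_1)^8.$$
Over a small ball centred at $(t_1,0)$, the surface $X_{\Phi_1}$ consists of an unramified sheet through $z=\infty$ and a double covering. The latter is branched along a semi-quasihomogeneous singularity with principal part $y^3+(t-t_1)^7$. Take a general line $\Phi_1+\epsilon\Phi'$ in $\A$. For small $\epsilon\neq0$ its points are in $\A^0$, the branch curve in the ball is $M$, and the double covering is the Milnor fibre $\widetilde M$ of $z^2=y^3+t^7$.

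The lattice $H_2(\widetilde M)$ is unimodular with $b^+=2$, so it embeds in $H_2(X)$. The loop $|\epsilon|=\rm const$ acts on it by the Milnor monodromy, which has no eigenvalue 1. Since $y^3+t^7$ is adjacent to $y^3+t^6$, the manifold $\widetilde M$ contains the Milnor fibre $\widetilde M'$ of $z^2=y^3+t^6$, compatibly with the double coverings, and the maps $H_2(\partial\widetilde M')\to H_2(\widetilde M')\to H_2(\widetilde M)$ are injective. The manifold $\partial\widetilde M'$ is a circle bundle over a torus, and the ramification curve meets it in three fibres. The union of the fibres over an essential simple loop missing these three points is the required torus. \qed

\section{Tori of square zero}\label{tori}

For a smooth oriented 4-manifold $Y$, let $\rho(Y)$ be the supremum of the ranks of the intersection matrices of finite sets of smoothly embedded tori of square zero in $Y$. This number is a diffeomorphism invariant and does not depend on the orientation. It does not decrease under open embeddings, and it is additive under disjoint unions.

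\begin{claim}\label{upper}
If a projective surface $X$ with $b^+>1$ is obtained from a smooth surface by $\nu$ blow-ups, then $\rho(X)\le b_2(X)-\nu$.
\end{claim}

\proof Let $E_1,\dots,E_\nu$ be the orthogonal exceptional classes. The canonical class $K$ is a Seiberg--Witten basic class \cite{Wi}. So are the classes $K-2E_i$, since the reflections in the $E_i$ are induced by diffeomorphisms. By the adjunction inequality \cite{KM}, a torus of square zero is orthogonal to all basic classes, and therefore to all $E_i$. \qed

\begin{lem}\label{lower}
If $X=X_\Phi$, $\Phi\in\A^0(k,n,m)$, then $\rho(X^*)\ge b_2(X)-2k-10$.
\end{lem}

\proof We first describe the singular members of $\A$. All members are smooth over $S_\infty\cup R_\infty$. By the proof of Lemma \ref{standard}, they are smooth at the points with $h=w=0$, that is, $h=uy=0$. At a point with $w=0$, $h\ne0$, use the coordinates $t,y,w/u$. There
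$$\Phi|_{w=0}=u^3\bigl(g_{10}-g(\theta^2-1)y/h\bigr),$$
so such a point can be singular only on the finitely many lines where $g(\theta^2-1)=0$. The terms $u^3,tu^3,u^2w$ show that this imposes three conditions on $\Phi$ at each point. So these singular members have codimension at least 2.

The open set $\{w\ne0\}\subset\C^2\times\CP^1$ is embedded by the forms $w^3$, $tw^3$, $yw^3$, $uw^2$, $vw^2$, and hence by our linear system. The members singular in this set belong to its dual variety. This variety is irreducible, and if it is a hypersurface, its general point corresponds to a surface with one node. Let $\A^{sm}\supset\A^0$ be the set of smooth members. It follows that the monodromy group of $\pi_1(\A^{sm})$ on $H_2(X;\Q)$ is generated by the reflections in vanishing cycles, which form one orbit up to sign. The group $\pi_1(\A^0)$ has the same image. If $\Lambda$ is the span of the vanishing cycles, then $\Lambda^\perp$ is the space of invariant classes.

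Next we show that $\dim\Lambda^\perp\le k+5$. Let $J\subset X_\Phi$ be the union of $C$, the three sections over $S_\infty$, and the $k$ curves $h=u=0$. Put $\mathcal X=\{(\Phi,p)\mid\Phi\in\A,\ p\in X_\Phi\}$. The open part $\mathcal Y\subset\mathcal X$ where $p\notin J$ is an affine bundle over the complement of $k$ lines in $\C^2\times\CP^1$, because $u^3$ and $w^3$ have no common zeros there. So $\mathcal X$ is smooth and $H^2(\mathcal Y;\Q)=\Q$. By the global invariant cycle theorem \cite[4.1.1]{De}, all invariant classes are restrictions of classes on $\mathcal X$. Hence their image in $H^2(X\setminus J;\Q)$ has dimension at most 1. The kernel of the restriction from $X$ to $X\setminus J$ is spanned by the $k+4$ components of $J$. This gives the bound.

Let $T\subset H_2(X;\Q)$ be spanned by the tori of square zero lying in $X^*$. It is invariant under $\pi_1(\A^0)$. By Lemma \ref{milnor}, there are $\tau\in T$ and a vanishing cycle $\delta$ with $\tau\cdot\delta\ne0$. Applying the reflection in $\delta$ to $\tau$, we get $\delta\in T$. Therefore $\Lambda\subset T$, and the rank of the intersection form on $T$ is at least $b_2(X)-2\dim\Lambda^\perp$. \qed

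\section{Base change}\label{base}

For a surface $X$ with $b^+>1$, denote by $\nu(X)$ the number of blow-ups needed to obtain it from its minimal model.

\begin{prop}\label{family}
For every $q$ there are simply connected standard coverings $X_1,\dots,X_q$ of one Hirzebruch surface, with $b^+>1$, such that
\begin{itemize}
\item[(i)] their branch curves are pairwise equivalent and have at least three cusps;
\item[(ii)] $\rho(X_i^*)>\rho(X_j)$ and $\nu(X_i)<\nu(X_j)$ for $i<j$.
\end{itemize}
\end{prop}

\proof Choose $qc_0$ positive integers $k_1,k_2,\dots$ with $k_{i+1}\ge2k_i+20$. Take $n\ge3\max k_i$, take $m$ large, and let $Y_i$ be a member of $\A^0(k_i,n,m)$. Straighten the curves $B_{Y_i}$, and choose a bidisc $D=\{|t|\le r,\ |y|\le r'\}$ such that they all coincide with $\bigcup\{y=c_\nu t^m\}$ near $\partial D$ and outside $D$. We take $r'$ so large that $D$ contains their parts over $|t|\le r$.

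By Lemmas \ref{standard} and \ref{group}, their intersections $F_i$ with $D$ are $G$-surfaces with the same genus and number of cusps. The group of the common boundary link is generated by ten meridians in a vertical line, and their images in $G$ are determined by the covering $C\to\CP^1$. So the $F_i$ have the same data. By Proposition \ref{bounded}, some $q$ of them are pairwise $p$-stably equivalent for some $p$. We keep only these and renumber them in increasing order.

Let $N>2p$ and $|c|>r$. Let $X_i\to\F_{Nm}$ be the pull-back of $Y_i\to\F_m$ under the base change $t=\tau^N-c$. The critical values $-c$ and $\infty$ correspond to fibres transversal to the branch curve. So $X_i$ is a standard covering. A straightening of $B_{X_i}$ consists of $N$ copies of $F_i$, lying in the $N$ components $D_1,\dots,D_N$ of the preimage of $D$, and of an outer part which does not depend on $i$.

To prove (i), we replace the copies of $F_i$ by copies of $F_j$ one at a time. Consider the step in $D_l$. By Lemma \ref{milnor}, each of the other $N-1\ge2p$ bidiscs contains a ball meeting the current surface in a copy of $M$. The current surface is connected, and so is $\partial M$. Hence we can join $2p$ of these balls to $\partial D_l$ by disjoint arcs which lie in the smooth part of the surface, outside $D_l$ and the balls. The union of $D_l$, the balls, and thin neighbourhoods of the arcs is a 4-ball. The surface in it is the boundary connected sum of $F_i$ and $2p$ copies of $M$. The group $G$ is solvable and generated by two meridians. By Theorem \ref{absorb}, a homeomorphism supported in this 4-ball takes the current surface to the one in which $F_i\subset D_l$ is replaced by $F_j$. After $N$ steps we obtain (i).

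The surfaces $Y_i$ and $X_i$ are fibred over $\CP^1$ in curves of genus 3, and these fibrations have sections. So $Y_i\setminus C$ is simply connected, and $\pi_1(X_i)$ is generated by loops in one smooth fibre. The surface $X_i$ contains $N$ disjoint open sets diffeomorphic to $Y_i\setminus C$. Therefore it is simply connected and $b^+(X_i)>1$. In the same way $X_i^*$ contains $N$ disjoint open sets diffeomorphic to $Y_i^*$.

The number $b=b_2(Y_i)$ does not depend on $i$, since the Euler characteristic $e(Y_i)$ is determined by the genus and the number of cusps of the branch curve. The sum $e(Y_i)+8$ of the contributions of the singular fibres is multiplied by $N$ under the base change. So $b_2(X_i)=N(b+10)-10$. By Lemmas \ref{standard} and \ref{lower},
$$\nu(X_j)\ge Nk_j,\qquad \rho(X_i^*)\ge N(b-2k_i-10)>b_2(X_i)-N(2k_i+20).$$
For $i<j$, Claim \ref{upper} now gives
$$b_2(X_i)-\nu(X_i)\ge\rho(X_i^*)>b_2(X_j)-\nu(X_j)\ge\rho(X_j).\qquad\qed$$

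\section{Generic coverings of the plane}\label{plane}

\begin{prop}\label{implant}
Let $X_1,\dots,X_q$ be standard coverings of $\F_m$ with equivalent branch curves, and let $K_i\subset X_i^*$ be compact sets. Then there are generic coverings $f_i:X_i\to\CP^2$ of degree at least 12, with branch curves $B_i$, such that
\begin{itemize}
\item[(i)] the curves $B_i$ are topologically ambient isotopic;
\item[(ii)] a neighbourhood of $K_i$ embeds smoothly in $X_i\setminus f_i^{-1}(B_i)$, and $B_i$ has at least as many cusps as $B_{X_i}$.
\end{itemize}
\end{prop}

\proof {\it Step 1. A common degeneration.} Contracting $S_\infty$, we obtain the weighted plane $\mathbb P=\mathbb P(1,1,m)$ with coordinates $(t:t_0:y)$. Let $o=(0:1:0)$ be the origin of $\C^2$. The covering $X_i$ is trivial near $S_\infty$. So it descends to a finite covering $\bar X_i\to\mathbb P$, unramified over the singular point, whose restriction to the line $t_0=0$ is $C$. Let $\mathcal X_i$ be the pull-back of $\bar X_i$ under the morphism
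$$(\F_m\times\C)\setminus\{(o,0)\}\to\mathbb P,\qquad((t:t_0:y),s)\mapsto(t:st_0:y).$$
The function $s$ is a submersion on $\mathcal X_i$, since the branch curve is transversal to $R_\infty$. For $s\ne0$ its fibre is $X_i$, with the covering rescaled by $(t,y)\mapsto(st,s^my)$. The fibre over $s=0$ is a triple covering $\pi_0:X_0\to\F_m\setminus o$ pulled back from $C$. It has only folds and does not depend on $i$.

The divisor $\sigma$ comes from an ample Cartier divisor on $\mathbb P$. Choose $j\ge2$ so large that the direct image of $\O_C(j\sigma)$ on $\CP^1$ is generated by sections, and all sections of $\O_C(j\sigma)$ extend to every $\bar X_i$. Extend a basis of these sections to each $\bar X_i$ and pull it back. We obtain sections $z_1,z_2,\dots$ of $\O(j\sigma)$ on each $\mathcal X_i$. Their restrictions to $X_0$ do not depend on $i$ and generate $\pi_{0*}\O(j\sigma)$.

{\it Step 2. The maps.} Let $H=\sigma+R_\infty$, and let $L$ be the pull-back of $\O(j\sigma+aH)$. Take $a\ge30$ so large that $L^2\ge12$ and $K_{X_i}+3L$ is ample on every $X_i$. Over $\C^2$ we regard sections of $L$ as functions; $1,t,y$ are among them. Put
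$$\varphi=(1+p_0:t+p_1:y+p_2),\qquad p_l=\sum_\nu P_{l\nu}z_\nu,$$
where $P_{l\nu}\in H^0(\F_m,aH)$ are general and are the same for all $i$.

The sections of $aH$ restrict onto every subscheme of $\F_m$ of length at most 30. So the sections $\sum P_\nu z_\nu$ restrict onto every such subscheme of $X_0$. In particular, their 3-jets at any three points are arbitrary. The usual count of conditions on multijets then shows that $\varphi|_{X_0}$ is a morphism to $\CP^2$ with the following properties. It has only folds and Whitney cusps. Its critical points have distinct images, except for finitely many pairs of folds with transversal images. The point $(1:0:0)$ is a regular value.

{\it Step 3. Near the vertex.} Let $Z_i$ be the part of $\mathcal X_i$ over the space $\C^3\setminus0$ with coordinates $(t,y,s)$. The action of $\C^*$ with weights $(1,m,1)$ lifts to $Z_i$, and the functions $z_\nu$ have weight $jm$. Put
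$$\|(t,y,s)\|=(|t|^{2m}+|y|^2+|s|^{2m})^{1/2m},$$
and let $\Omega_r\subset\C^2\subset\CP^2$ be the ball $\|(t,y,0)\|\le r$. For $\delta\in[0,1]$, consider on $Z_i$ the map
$$\varphi_\delta=\Bigl(\frac{t+\delta p_1}{1+\delta p_0},\ \frac{y+\delta p_2}{1+\delta p_0},\ s\Bigr).$$
Thus $\varphi_0$ is the covering $Z_i\to\C^3\setminus0$, and $\varphi_1=(\varphi,s)$.

Each $p_l$ is a sum of homogeneous functions of weight greater than $m$. Hence the conjugates of $\varphi_\delta$ by $c\in\C^*$ converge to $\varphi_0$ as $c\to0$, with all derivatives, on compact sets and uniformly in $\delta$. The slices $s=\rm const$ of $\varphi_0$ have only folds and Whitney cusps, and only folds for $s=0$. These conditions are open, and the unit sphere is compact. So they hold for all $\varphi_\delta$ on the part $Z_i'$ of $Z_i$ over some ball $\|(t,y,s)\|<\varepsilon_1$. We may also assume that $\varphi_\delta$ changes the norm on $Z'_i$ by a factor between $1/2$ and $2$.

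Take $\varepsilon\ll\varepsilon_1$. For $0<|s|<\varepsilon$, the slice of $\varphi_\delta|_{Z_i'}$ is a triple covering over $\Omega_{2\varepsilon}$. Let $\Gamma_i(s,\delta)$ be its branch curve. For $s=0$ we get in the same way a curve $\Gamma(\delta)$ which does not depend on $i$, is smooth outside the origin, and is transversal to $\partial\Omega_\varepsilon$. Since $(1:0:0)$ is a regular value of $\varphi|_{X_0}$, we can assume that the sheets of $\varphi|_{X_0}$ over $\Omega_{2\varepsilon}$ which are not in $Z'_i$ are unramified.

{\it Step 4. Comparison of the curves.} Take a small $s\ne0$, and let $f_i$ be the restriction of $\varphi$ to the fibre $X_i$ of $\mathcal X_i$ over $s$. It has no base points in $Z_i'$, and by compactness it has none outside $Z'_i$. It is finite since $L$ is ample. Over the complement of $\Omega_{\varepsilon/2}$ it is a small deformation of the proper stable map $\varphi|_{X_0}$. Over $\Omega_{2\varepsilon}$ it consists of unramified sheets and the triple covering of Step 3. Its ramification curve is smooth and ample, hence irreducible. So $f_i$ is a generic covering, and $B_i\cap\Omega_{2\varepsilon}=\Gamma_i(s,1)$.

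Outside $\Omega_{\varepsilon/2}$, the curve $B_i$ is a small equisingular deformation of the branch curve of $\varphi|_{X_0}$. In $\Omega_{2\varepsilon}\setminus\Omega_{\varepsilon/2}$, the curves $\Gamma_i(s,\delta)$ tend smoothly to $\Gamma(\delta)$ as $s\to0$, uniformly in $\delta$. Therefore, by small isotopies supported outside $\Omega_{\varepsilon/2}$ and smooth in $\delta$, we can arrange that all $B_i$ coincide outside $\Omega_\varepsilon$, and that $\Gamma_i(s,\delta)=\Gamma(\delta)$ near $\partial\Omega_\varepsilon$ for all $\delta$.

Now the families $\Gamma_i(s,\delta)\cap\Omega_\varepsilon$, $\delta\in[0,1]$, are equisingular and coincide near the boundary. So they are induced by smooth isotopies $\psi_{i,\delta}$ of $\Omega_\varepsilon$ which near $\partial\Omega_\varepsilon$ do not depend on $i$. The surface $\Gamma_i(s,0)$ is a rescaled straightening of $B_{X_i}$. By hypothesis, if $s$ is small, there is a homeomorphism $\chi$ of $\Omega_\varepsilon$ which fixes the boundary and takes $\Gamma_i(s,0)$ to $\Gamma_{i'}(s,0)$. Then $\psi_{i',1}\chi\psi_{i,1}^{-1}$ fixes $\partial\Omega_\varepsilon$, and its extension by the identity takes $B_i$ to $B_{i'}$. By the Alexander trick it is isotopic to the identity. This proves (i).

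For small $s$, the set $K_i$ lies over $\Omega_{\varepsilon/2}$. The isotopy from $\delta=0$ to $\delta=1$ lifts to the unramified parts of the triple coverings, and it preserves the number of cusps. This proves (ii). \qed

\begin{lem}\label{lift}
Let $f:X\to\CP^2$ and $f':X'\to\CP^2$ be generic coverings of degree at least 12 whose branch curves $B,B'$ have at least three cusps. Then every homeomorphism $\chi:\CP^2\setminus B\to\CP^2\setminus B'$ lifts to a homeomorphism $X\setminus f^{-1}(B)\to X'\setminus f'^{-1}(B')$.
\end{lem}

\proof Let $Y,Y'$ be the boundaries of regular neighbourhoods of $B,B'$. The groups $\pi_1(Y),\pi_1(Y')$ are the fundamental groups at infinity of the complements. So $\chi$ induces an isomorphism between them which is compatible with $\chi_*$.

The manifold $Y$ is a Haken graph manifold. The pieces of its canonical torus decomposition are the trefoil exteriors at the cusps and one product $B_0\times S^1$, where $B_0$ is the part of $B$ outside small balls around the singular points. The product has at least three boundary components, and the centre of its group is generated by a meridian. The nodes correspond to the tori having $B_0\times S^1$ on both sides. By Waldhausen's theorem \cite{Wd}, our isomorphism is induced by a homeomorphism $Y\to Y'$, which up to isotopy respects the canonical decomposition. So, up to conjugation, $\chi_*$ takes meridians to meridians or their inverses, and it takes the local groups of cusps and nodes to local groups of the same type.

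Let $\mu'$ be the monodromy of $f'$. It follows that the epimorphism $\mu'\circ\chi_*$ onto the symmetric group takes meridians to transpositions and local groups to subgroups of order greater than two. By the Grauert--Remmert theorem it is the monodromy of a generic covering branched along $B$ (see \cite{Ku1}, \cite{Ku2}). By \cite{Ku1} and \cite{Ne}, this covering is isomorphic to $f$. Hence $\chi$ lifts. \qed

\begin{thm}\label{main}
For every $q$ there are simply connected surfaces of general type $X_1,\dots,X_q$ and generic coverings $f_i:X_i\to\CP^2$, branched along irreducible algebraic curves $B_i$ with only ordinary nodes and cusps, such that for $i\ne j$:
\begin{itemize}
\item[(i)] a homeomorphism of $\CP^2$, isotopic to the identity, takes $B_i$ to $B_j$ and lifts to a homeomorphism $X_i\to X_j$;
\item[(ii)] the manifolds $\CP^2\setminus B_i$ and $\CP^2\setminus B_j$ are not diffeomorphic;
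\item[(iii)] the surfaces $X_i$ and $X_j$ are not diffeomorphic and have different second plurigenera.
\end{itemize}
\end{thm}

\proof Take $q+1$ surfaces given by Proposition \ref{family}. Let $K_i\subset X_i^*$ be the union of a finite set of tori realizing $\rho(X_i^*)$, and apply Proposition \ref{implant}. We obtain topologically isotopic curves $B_i$. By Lemma \ref{lift}, the final homeomorphism of an isotopy lifts over the complement of the curve, and then it extends to the branched coverings. This proves (i).

Put $U_i=X_i\setminus f_i^{-1}(B_i)$. For $i<j$ we have
$$\rho(X_i)\ge\rho(U_i)\ge\rho(X_i^*)>\rho(X_j)\ge\rho(U_j).$$
So $X_i$ is not diffeomorphic to $X_j$, and $U_i$ is not diffeomorphic to $U_j$. By Lemma \ref{lift}, a diffeomorphism $\CP^2\setminus B_i\to\CP^2\setminus B_j$ would lift to a diffeomorphism $U_i\to U_j$. This proves (ii).

By (i), the numbers $K^2_{X_i}$ and $\chi(\O_{X_i})$ do not depend on $i$. The square of the canonical class of the minimal model of $X_i$ is $K_{X_i}^2+\nu(X_i)$. It is non-negative because $p_g>0$, and it increases strictly with $i$. Omit the first surface. The remaining $q$ surfaces are of general type, and their plurigenera $P_2=\chi(\O_{X_i})+K^2_{X_i}+\nu(X_i)$ are pairwise different. \qed

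\begin{cor}
For $i\ne j$, the braid monodromy factorization type of $B_i$ differs from those of $B_j$ and of its complex conjugate. Moreover, $B_i$ and $B_j$, with the monodromies of $f_i$ and $f_j$, are not weakly $\mu$-equivalent in the sense of \cite{Ku2}.
\end{cor}

\proof Cuspidal curves of the same factorization type have diffeomorphic complements \cite[Theorem 1]{KT}, and so have complex conjugate curves. Weakly $\mu$-equivalent curves define diffeomorphic covering manifolds \cite{Ku2}. \qed

\end{document}
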